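\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\title[Shellability in all types]
{Generalized cluster complexes of finite, tame and wild type are shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

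\begin{abstract}
Let $H$ be a finite-dimensional hereditary algebra and let $m$ be a positive integer.
We prove that the generalized cluster complex $\Delta^m_H$ is shellable, and hence Cohen-Macaulay.
This extends the known result for finite Weyl groups to all symmetrizable Kac-Moody types.
We also determine the homotopy type of $\Delta^m_H$.
In particular, the cluster complex of every acyclic quiver of infinite type is contractible.
\end{abstract}

\maketitle

\section{Introduction and results}
\label{intro}

The starting point of this work is the paper \cite{Tz} by E. Tzanaki. It shows that the dissections of a convex
polygon into $(m+2)$-gons are the facets of a shellable complex, and that the same holds for centrally symmetric
dissections. These are the cases $A$ and $B$ of the generalized cluster complex $\Delta^m(\Phi)$, which S. Fomin
and N. Reading \cite{FR} attached to a finite root system $\Phi$. The other finite types were settled by
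C. Athanasiadis and Tzanaki; see also \cite{STW}.

\begin{theorem}\cite[Theorem 1.1]{AT}
\label{old}
For every finite root system $\Phi$ the complex $\Delta^m(\Phi)$ is shellable. It remains pure of the same
dimension and shellable after the deletion of at most $m$ vertices.
\end{theorem}

Fomin and Reading raised the possibility of extending their construction to infinite types
\cite[Remark 3.13]{FR}, and B. Zhu \cite{Zh} gave such an extension. We use the following description of it
(compare \cite{BRT}). Let $H$ be a finite-dimensional hereditary algebra over a field $k$, for instance the path
algebra of an acyclic quiver, and let $P_1,\ldots,P_n$ be its indecomposable projective modules. Write $\Ext$ for
$\Ext^1_H$. A module $M$ is \emph{rigid} if $\Ext(M,M)=0$, and \emph{exceptional} if it is also indecomposable. Put
\[ M^\perp=\{X:\Hom(M,X)=0=\Ext(M,X)\}, \]
and define ${}^\perp M$ dually. For $m\ge0$ the vertices of $\Delta^m_H$ are the symbols $E[j]$, with $E$
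exceptional and $0\le j<m$, together with $P_1[m],\ldots,P_n[m]$. We call $j$ the \emph{color} of $E[j]$. Two
vertices $E[j]$ and $E'[j']$ with $j\le j'$ are \emph{compatible} if
\[ j=j' \text{ and } E\oplus E' \text{ is rigid}, \qquad\text{or}\qquad j<j' \text{ and } E\in E'^\perp. \]
The faces of $\Delta^m_H$ are the sets of pairwise compatible vertices.

Every symmetrizable generalized Cartan matrix, with any acyclic orientation, comes from some $H$. For a Dynkin
diagram with alternating orientation one recovers $\Delta^m(\Phi)$ \cite{Th,Zh}, and in particular the complexes
of \cite{Tz}. For a path algebra, $\Delta^1_H$ is the cluster complex of the corresponding cluster algebra
\cite{CK}.

If $H$ has infinite representation type then $\Delta^m_H$ is infinite for $m\ge1$, and much less is known.
A. Hubery \cite{Hu2} proved that $\Delta^1_H$ is always an abstract polytope, so that it is pure and strongly
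connected. Y. Qiu and L. Tang \cite{QT} proved that it is contractible for Euclidean quivers. J. Yan and S. Zhu
\cite[Theorem A.1]{YZ} proved contractibility of the real affine cluster complex in all affine types. To our
knowledge, shellability was open already in affine type, and so was the homotopy type for general wild $H$.
Our main result needs no assumption on the type.

\begin{theorem}
\label{main}
For every finite-dimensional hereditary algebra $H$ with $n$ simple modules and every $m\ge1$, the complex
$\Delta^m_H$ is pure of dimension $n-1$ and shellable.
\end{theorem}

The shelling also gives the homotopy type. A full subcategory of $\md H$ is called \emph{exceptional} if it is
closed under kernels, cokernels and extensions and has a projective generator. These subcategories correspond to
the noncrossing partitions of the Weyl group \cite{HK}.

\begin{corollary}
\label{wedge}
The complex $\Delta^m_H$ is homotopy Cohen-Macaulay. It is homotopy equivalent to a wedge of
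$(n-1)$-dimensional spheres, one for each chain
\[ 0=\cY_0\subseteq\cY_1\subseteq\cdots\subseteq\cY_m=\md H \]
of exceptional subcategories such that $\cY_j\cap{}^\perp\cY_{j-1}$ has finite representation type for
$1\le j\le m$.
\end{corollary}

In Dynkin type every chain qualifies, and we get the Fuss-Catalan number with parameter $m-1$, in agreement with
\cite[Corollary 1.5]{Tz}. For $m=1$ there is only one chain to test.

\begin{corollary}
\label{contractible}
If $H$ has infinite representation type then $\Delta^1_H$ is contractible.
\end{corollary}

The second assertion of Theorem \ref{old} fails in infinite type (Example \ref{examples}). The finite complexes
are also vertex decomposable \cite{Tz,AT,STW}, and we do not prove an infinite analogue of that property.

The proofs in \cite{Tz,AT} remove vertices one at a time from a finite complex. We use convexity instead.
We first shell the part of a link in $\Delta^1_H$ that lies in a halfspace. Next we order the sincere rigid
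modules by their distance from the imaginary cone, and find that the ties form such halfspace complexes.
Finally we decompose $\Delta^m_H$ into joins of families of sincere modules. The first step is analogous to
results of A. Bj\"orner \cite{Bj2} and of K. Adiprasito and Bj\"orner \cite{AB} on positive parts of Boolean and
geometric lattices. The last was suggested by the two orders on noncrossing partitions of P. Biane and
M. Josuat-Verg\`es \cite{BJ}.

\section{Preliminaries}
\label{pre}

This section fixes notation and states the known results on which the proof relies.

\vspace{0.1in}
\noindent
{\bf Shellings.}
Let $\cR$ be a family of finite sets, not necessarily closed under taking subsets. A partition of $\cR$ into a
well-ordered collection of blocks is \emph{monotone} if, whenever $G\subseteq F$ are in $\cR$, the block of $G$
does not come after the block of $F$.

\begin{definition}
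An $r$-shelling of $\cR$ is a monotone partition whose blocks are intervals
$[R,T]=\{F:R\subseteq F\subseteq T\}$ with $|T|=r$. Such a block is called spanning if $R=T$.
\end{definition}

The empty family has an $r$-shelling for every $r$. For a simplicial complex, finite or not, this is the usual
notion of a shelling of a pure $(r-1)$-dimensional complex. A shellable complex has shellable links, and it is
homotopy equivalent to a wedge of $(r-1)$-spheres, one for each spanning block \cite[Section 1]{Bj1}.

Our complexes are countable, so their shellings can be rearranged into ordinary sequences. Indeed, the only
direct constraints on $[R,T]$ are that it follow the finitely many other blocks containing a subset of $T$. By
K\"onig's lemma each block therefore has only finitely many forced predecessors.

For families on disjoint ground sets put $\cR*\cR'=\{F\cup F':F\in\cR,\ F'\in\cR'\}$. Ordering blocks
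lexicographically gives the next lemma.

\begin{lemma}
\label{glue}
{\rm (i)} If each block of a monotone partition of $\cR$ has an $r$-shelling, then these combine to an
$r$-shelling of $\cR$.

{\rm (ii)} An $r$-shelling of $\cR$ and an $r'$-shelling of $\cR'$ give an $(r+r')$-shelling of $\cR*\cR'$, whose
spanning blocks correspond to pairs of spanning blocks.
\end{lemma}

\vspace{0.1in}
\noindent
{\bf Hereditary algebras.}
Our general reference is \cite{ARS}. Modules are finite-dimensional and are taken up to isomorphism. Let $S_i$ be
the simple top of $P_i$ and let $I_i$ be the injective envelope of $S_i$. A module is \emph{sincere} if every
$S_i$ is one of its composition factors. Write $\hom$ for $\dim_k\Hom$, $D$ for the $k$-dual and $\tau$ for the
Auslander-Reiten translation. Since $H$ is hereditary, $\Ext$ is right exact in each variable and
\[ \Ext(X,Y)\cong D\Hom(Y,\tau X)\cong D\Hom(\tau^{-1}Y,X). \]
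If $X,Y$ are indecomposable and $\Ext(Y,X)=0$, then every nonzero map $X\to Y$ is injective or surjective
\cite[Lemma 4.1]{HR}. In particular, the endomorphism ring of an exceptional module is a division ring.

Let $V=K_0(\md H)\otimes\RR$, with coordinates $x_1,\ldots,x_n$ in the basis $[S_1],\ldots,[S_n]$. We write
$x\ge0$ if all coordinates are nonnegative. The Euler form
$\langle X,Y\rangle=\hom(X,Y)-\dim_k\Ext(X,Y)$ is a nondegenerate bilinear form on $V$. Put
$(x,y)=\langle x,y\rangle+\langle y,x\rangle$. The algebra $H$ has finite representation type if and only if
$(\ ,\ )$ is positive definite, and otherwise it has infinitely many exceptional modules \cite{DR}.

\vspace{0.1in}
\noindent
{\bf Exceptional subcategories.}
An exceptional subcategory $\cV$ is equivalent to the module category of a finite-dimensional hereditary
$k$-algebra. Its \emph{rank} $\rk\cV$ is the number of its simple objects. We use two facts \cite{GL,Sc,HK}, which
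may also be applied inside any exceptional subcategory.
\begin{itemize}
\item If $M$ is rigid with $r$ distinct indecomposable summands, then $M^\perp$ is exceptional of rank $n-r$.
\item If $\cV$ is exceptional, then ${}^\perp\cV$ is exceptional of rank $n-\rk\cV$, and
$({}^\perp\cV)^\perp=\cV$.
\end{itemize}
For a face $F$ of $\Delta^m_H$ let $F^\perp$ be the intersection of the categories $E^\perp$ with $E[j]\in F$.
Applying the first fact to one color at a time, starting with the highest, shows that $F^\perp$ is exceptional of
rank $n-|F|$. In particular $|F|\le n$.

A \emph{Serre subcategory} of an exceptional subcategory $\cW$ consists of the objects whose composition factors
in $\cW$ lie in a given set of simple objects. It is again exceptional. An exceptional subcategory contained in
$\cW$ is a Serre subcategory of $\cW$ exactly when it is closed under subobjects in $\cW$.

\vspace{0.1in}
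\noindent
{\bf Roots.}
The Weyl group $W$ is generated by the reflections $s_i(x)=x-\frac{2(x,S_i)}{(S_i,S_i)}[S_i]$. Each element of $W$
sends all but finitely many positive roots of the associated Kac-Moody root system to positive roots, and the
exceptions are real roots \cite{Ka2}. We need Kac's theorem \cite{Ka1} in the following form.

\begin{theorem}\cite{DX,Hu1}
\label{kac}
If $k$ is finite, then the classes of the indecomposable modules are the positive roots, and each positive real
root is the class of exactly one indecomposable module.
\end{theorem}

The next lemma, which is essentially in \cite{HK}, will allow us to assume that $k$ is finite.

\begin{lemma}
\label{field}
There is a hereditary algebra $H'$ over a finite field with the same Euler form as $H$. Matching modules of equal
class gives a bijection between the exceptional modules of $H$ and those of $H'$, under which rigid direct sums
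correspond.
\end{lemma}

\begin{proof}
The number $e_{ij}=\dim_k\Ext(S_i,S_j)$ is divisible by $d_i=\dim_k\End(S_i)$ and by $d_j$. Let $H'$ be the tensor
algebra of the species with fields $\FF_{2^{d_i}}$ and bimodules $\FF_{2^{e_{ij}}}$ for $e_{ij}\ne0$.

An exceptional module is determined by its class. Every exceptional sequence extends to a complete one, and all
complete ones arise from the simple modules by braid moves, whose effect on classes is given by the Euler form
\cite{Ri,HK}. Hence the Euler form determines the classes of exceptional modules and the relation
$E\in E'^\perp$ between them.

It remains to check that, for distinct exceptional $E$ and $E'$, the sum $E\oplus E'$ is rigid if and only if
$E\in E'^\perp$ and $\langle E,E'\rangle\ge0$, possibly after interchanging $E$ and $E'$. Suppose that the sum is
rigid and that there are nonzero maps in both directions. One is then injective and the other surjective, so one
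of their composites is a nonzero noninvertible endomorphism, which is impossible. This proves necessity.
Conversely, assume the two conditions. If $\Hom(E,E')=0$ then the inequality gives $\Ext(E,E')=0$. Otherwise there
is an injective or surjective map $E\to E'$, and $\Ext(E,E')$ is a quotient of $\Ext(E',E')$ or of $\Ext(E,E)$.
\end{proof}

\section{Convexity results}
\label{convexity}

In this section we study $\Delta=\Delta^1_H$. We regard the vertices $E[0]$ and $P_i[1]$ as the vectors $[E]$ and
$-[P_i]$ of $V$, and write $\cone(F)$ for the cone spanned by a face $F$. To a vertex $v$ we attach two modules and
a number:
\[
(v^+,v^-,d_v)=\begin{cases}(E,\ \tau E,\ \dim_k\End(E))&\text{if } v=E[0],\\
(0,\ I_i,\ \dim_k\End(S_i))&\text{if } v=P_i[1].\end{cases}
\]
Then for every module $Z$
\begin{equation}
\label{euler}
\langle v,Z\rangle=\hom(v^+,Z)-\hom(Z,v^-),
\end{equation}
and $v,w$ are compatible if and only if $\Hom(v^+,w^-)=0=\Hom(w^+,v^-)$. Every vertex is compatible with itself.
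Define
\[ a_v(x)=\frac1{d_v}\min\big(\langle x,Q\rangle-\langle x,L\rangle\big), \]
where $Q$ runs over the quotients of $v^+$ and $L$ over the submodules of $v^-$, not both zero. This function is
concave and positively homogeneous. The convex cone $C_v=\{x:a_v(x)\ge0\}$ consists of the $x$ with
$\langle x,Q\rangle\ge0\ge\langle x,L\rangle$ for all such $Q$ and $L$. Moreover, $a_v(x)>0$ if and only if these
inequalities are strict for all nonzero $Q$ and $L$. The open cones $\{a_v>0\}$ were studied by S. Asai \cite{As}.

\begin{definition}
A continuous, positively homogeneous function $\phi:V\to\RR$ is adapted if
$\phi(x+tv)=\phi(x)+t\phi(v)$ for every vertex $v$, every $x\in C_v$ and every $t\ge0$.
\end{definition}

The adapted functions form a vector space which contains the linear ones. For a module $Z$ let $h_Z(x)$ be the
maximum of $\langle x,L\rangle$ over all submodules $L\subseteq Z$. These convex functions appear in \cite{BKT,Fe}.

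\begin{lemma}
\label{hZ}
The function $h_Z$ is adapted, and $h_Z(v)=\hom(v^+,Z)$ for every vertex $v$.
\end{lemma}

\begin{proof}
Let $x\in C_v$ and let $Z_1$ be the sum of the images of all maps $v^+\to Z$. Every quotient of $Z_1$ is filtered by
quotients of $v^+$, so $\langle x,L+Z_1\rangle\ge\langle x,L\rangle$ for all $L\subseteq Z$. Choose $L$ minimal
among the submodules which contain $Z_1$ and satisfy $\langle x,L\rangle=h_Z(x)$. The kernel $L'$ of any map
$L\to v^-$ contains $Z_1$, because $\Hom(v^+,v^-)=0$, and it satisfies
$\langle x,L'\rangle\ge\langle x,L\rangle$. Hence $\Hom(L,v^-)=0$. By (\ref{euler}) we get
$\langle v,L\rangle=\hom(v^+,Z)$, and no submodule of $Z$ gives a larger value. So $L$ maximizes both
$\langle x,\cdot\rangle$ and $\langle v,\cdot\rangle$, which proves both assertions.
\end{proof}

In particular $|\langle x,S_i\rangle|=2h_{S_i}(x)-\langle x,S_i\rangle$ is adapted, and so is the norm
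$\|x\|=\sum_i|\langle x,S_i\rangle|$.

\begin{lemma}
\label{av}
Let $v$ and $w$ be vertices.
\begin{enumerate}
\item[(i)] The function $a_v$ is adapted.
\item[(ii)] We have $a_v(v)=1$. If $w\ne v$ then $a_v(w)\le0$, with equality if and only if $v$ and $w$ are
compatible.
\item[(iii)] If $a_v(x)>0$ and $a_w(x)\ge0$ for some $x$, then $v$ and $w$ are compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) together with the following formula, which implies (ii):
\begin{equation}
\label{value}
d_v\,a_v(w)=d_v\,\delta_{vw}-\hom(v^+,w^-)-\hom(w^+,v^-).
\end{equation}

Let $v=E[0]$ and let $E'\to E$ be the minimal right almost split map. Its kernel is $\tau E$. If $E$ is projective
then $E'$ is its radical. A submodule $Y\subseteq E'$ determines $L=Y\cap\tau E$ and the cokernel $Q$ of $Y\to E$,
and $[Y]=[E]-[Q]+[L]$. The pairs $(Q,L)$ obtained in this way are all pairs except $(0,0)$, as in \cite{CC}. This
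is clear for projective $E$. Otherwise it holds because the almost split sequence does not split, but splits after
pullback to a proper submodule of $E$ or pushout to a proper quotient of $\tau E$. Therefore
$d_va_v=\langle\cdot,E\rangle-h_{E'}$, which is adapted. The almost split property gives
\[ \hom(w^+,E')=\hom(w^+,\tau E)+\hom(w^+,E)-d_v\delta_{vw}, \]
and (\ref{value}) follows from (\ref{euler}) and Lemma \ref{hZ}.

Let $v=P_i[1]$. Every nonzero submodule of $I_i$ contains $S_i$, so
$d_va_v=-\langle\cdot,S_i\rangle-h_{I_i/S_i}$, which is adapted. At $w=P_j[1]$ its value is
$\hom(P_j,S_i)=d_v\delta_{ij}$. At $w=E[0]$ its value is $-\hom(E,I_i)$, because $I_i\to I_i/S_i$ is an injective
resolution of $S_i$. This proves (\ref{value}).

For (iii), the image $X$ of a nonzero map $v^+\to w^-$ would satisfy both $\langle x,X\rangle>0$ and
$\langle x,X\rangle\le0$. A nonzero map $w^+\to v^-$ is excluded in the same way.
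\end{proof}

By (ii), $C_v$ contains all vertices compatible with $v$. So adapted functions are linear on $\cone(F)$ for every
face $F$. If $x=\sum_{v\in F}c_vv$ with $c_v\ge0$, then $a_v(x)=c_v$ for $v\in F$ and $a_w(x)\le0$ for $w\notin F$.
Thus the cones of the faces form a simplicial fan. Put
\[ \Omega=\{x\in V: a_v(x)\le0\text{ for all vertices } v\}. \]
Another consequence of (ii) is that
\begin{equation}
\label{limit}
\text{every limit of a sequence $v/\|v\|$ of distinct vertices lies in $\Omega$.}
\end{equation}
The next lemma is a version, for real vectors, of the canonical decomposition of dimension vectors \cite{Ka1}.

\begin{lemma}
\label{decomp}
Let $x\in V$ and let $\phi$ be adapted.
\begin{enumerate}
\item[(i)] If $0\le t\le a_v(x)$, then $x-tv\in C_v$ and $\phi(x-tv)=\phi(x)-t\phi(v)$.
\item[(ii)] The set $\sigma(x)=\{v:a_v(x)>0\}$ is a face, the vector
$\gamma(x)=x-\sum_{v\in\sigma(x)}a_v(x)v$ lies in $\Omega$, and
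\[ \phi(x)=\phi(\gamma(x))+\sum_{v\in\sigma(x)}a_v(x)\phi(v). \]
\item[(iii)] If $x\in C_w$, then $w$ is compatible with all of $\sigma(x)$ and $\gamma(x)\in C_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in[0,t]$ be maximal with $x-sv\in C_v$. Then $a_v(x-sv)=a_v(x)-s$. If $s<t$ this is positive, contrary to
maximality. Hence $s=t$, and (i) follows.

The set $\sigma(x)$ is a face by Lemma \ref{av} (iii). We subtract its vertices one at a time, using (i).
Subtracting a multiple of $v$ does not change $a_w$ when $w\ne v$ is compatible with $v$. This gives the formula
for $\phi(x)$. It also gives $a_v(\gamma(x))=0$ for $v\in\sigma(x)$, and $a_w(\gamma(x))=a_w(x)\le0$ for every
$w\notin\sigma(x)$ which is compatible with all of $\sigma(x)$. Any $w$ with $a_w(\gamma(x))>0$ would be such a
vertex, by Lemma \ref{av} (iii). So $\gamma(x)\in\Omega$. The same two observations prove (iii).
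\end{proof}

We do not know that $\Omega$ is convex, so we enclose it in a convex cone. Let
\[ K=\{x\in V:\pi x\ge0\text{ for all }\pi\in W\}. \]
This closed convex cone is a version of the imaginary cone \cite[Chapter 5]{Ka2}.

\begin{proposition}
\label{hole}
Assume that $k$ is finite.
\begin{enumerate}
\item[(i)] $\Omega\subseteq K$.
\item[(ii)] If $F$ is a face consisting of vertices of color $0$, then $K\cap\cone(F)=\{0\}$.
\item[(iii)] $K=\{0\}$ if and only if $H$ has finite representation type.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $x\in\Omega$. We first show that $x\ge0$. If not, choose $i$ with $x_i<0$ and $\dim_kI_i$ minimal. For
$0\ne L\subseteq I_i$ the quotient $I_i/L$ is a sum of modules $I_j$ of smaller dimension. Since
$\langle x,I_j\rangle$ is a positive multiple of $x_j$, we get
$\langle x,L\rangle=\langle x,I_i\rangle-\langle x,I_i/L\rangle<0$. Thus $a_v(x)>0$ for $v=P_i[1]$, a
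contradiction.

For each positive integer $j$ choose a module $M_j$ of class $\lfloor jx\rfloor$ with $\dim_k\End(M_j)$ minimal.
The middle term of a nonsplit extension has a smaller endomorphism algebra than that of the split one. Hence
$\Ext$ vanishes between any two different terms in a decomposition of $M_j$ into indecomposables.

Fix a positive real root, let $E$ be the indecomposable module of that class, and let $\mu_j$ be its multiplicity
in $M_j$. We claim that $\mu_j/j\to0$. Otherwise there is an $\epsilon>0$ with $\mu_j\ge\max(2,\epsilon j)$ for
infinitely many $j$. For these $j$ we have $\Ext(M_j,E)=0=\Ext(E,M_j)$, and in particular $E$ is exceptional. If
$Q$ is a nonzero quotient of $E$, then $\Ext(M_j,Q)=0$ and so $\langle M_j,Q\rangle\ge\mu_j$. If
$0\ne L\subseteq\tau E$, then $\Hom(M_j,L)=0$ and $\Ext(E,L)\ne0$, so $\langle M_j,L\rangle\le-\mu_j$. Dividing by
$j$ and passing to the limit gives $a_v(x)>0$ for $v=E[0]$. This contradiction proves the claim.

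Now let $\pi\in W$. By Theorem \ref{kac} and the claim, $\pi$ sends the classes of the indecomposable summands of
$M_j$ to nonnegative vectors, apart from $o(j)$ summands taken from a fixed finite list. Hence
$\pi x=\lim\pi[M_j]/j\ge0$.

(ii) We show that $(x,x)\le0$ for $x\in K$. Let $\epsilon>0$, and choose $y\in Wx$ whose coordinate sum is within
$\epsilon$ of the infimum over the orbit. Comparing $y$ with $s_iy$ gives $2(y,S_i)\le\epsilon\,(S_i,S_i)$ for all
$i$. So $(x,x)=\sum_iy_i(y,S_i)$ is at most a constant times $\epsilon$, and we may let $\epsilon\to0$. On the
other hand $\langle v,w\rangle\ge0$ and $\langle v,v\rangle>0$ for $v,w\in F$. Thus $(x,x)>0$ for all nonzero
$x\in\cone(F)$.

(iii) In finite type the form is positive definite, so $K=\{0\}$ by the inequality just proved. In infinite type
there are infinitely many vertices, so $K\ne\{0\}$ by (\ref{limit}) and (i).
\end{proof}

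\section{Shellability}
\label{shell}

We now carry out the three steps described in Section \ref{intro}. For a face $F$ of $\Delta=\Delta^1_H$, let
$\lk(F)$ be the set of vertices outside $F$ which are compatible with all of $F$. Put
$C_F=\bigcap_{v\in F}C_v$, with $C_\emptyset=V$.

\begin{proposition}
\label{half}
Let $F$ be a face of $\Delta$ and let $\lambda$ be a linear function which vanishes on $F$ and is negative on
$\Omega\setminus\{0\}$. Then the subcomplex of $\Delta$ induced on $\{w\in\lk(F):\lambda(w)\ge0\}$ is finite and
has an $(n-|F|)$-shelling.
\end{proposition}

\begin{proof}
The induction requires a more general claim. A \emph{pair at $F$} consists of a concave adapted function $\phi$ and
a convex adapted function $\psi$ such that
\begin{enumerate}
\item[(a)] $\phi$ and $\psi$ vanish on $F$,
\item[(b)] $\phi\le\psi$ on $C_F$,
\item[(c)] $\psi<0$ on $(\Omega\cap C_F)\setminus\{0\}$.
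\end{enumerate}
A pair divides $\lk(F)$ into the three sets
\[ A=\{\phi>0\},\qquad U=\{\phi\le0\le\psi\},\qquad B=\{\psi<0\}. \]
Let $\cR$ be the family of faces $G\subseteq U$ such that no vertex of $A$ is compatible with all of $G$. We claim
that \emph{$\cR$ has an $(n-|F|)$-shelling.}

We start with two remarks. First, by (\ref{limit}) and (c), the set $A\cup U$ is finite. Also, the unit vectors
which lie in $\Omega\cap C_F$ or on the ray of a vertex of $B$ form a compact set. So $\psi$ stays negative on
these vectors when we add a small multiple of any adapted function. Second, the function
\[ \eta(x)=\|x\|-\sum_{v\in F}\|v\|\,a_v(x) \]
is convex and adapted. It vanishes on $F$ and is positive on $\lk(F)$. It is nonnegative on $C_F$, where it equals
$\|x-\sum_{v\in F}a_v(x)v\|$ by Lemma \ref{decomp} (i).

The proposition follows from the claim by taking $\psi=\lambda$ and $\phi=\lambda-c\eta$. Indeed, $A\cup U$ is the
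finite set $\{\lambda\ge0\}$ for every $c\ge0$, and $A$ is empty for large $c$.

We prove the claim by induction on $n-|F|$, and then on $|U|$. Suppose that $U$ is empty. If $A\ne\emptyset$ then
$\cR$ is empty. If $A=\emptyset$ then $\cR=\{\emptyset\}$, and we must show that $|F|=n$. In this case
$\lk(F)=B$, so Lemma \ref{decomp} shows that $\psi<0$ on $C_F\setminus\cone(F)$. The point $z=\sum_{v\in F}v$ is
interior to $C_F$. If some $y$ were outside the span of $F$, we would have $\psi(z\pm\epsilon y)<0=\psi(z)$ for
small $\epsilon>0$, contradicting convexity. Hence $|F|=n$.

Suppose now that $U\ne\emptyset$. Replacing the pair by $(\phi-\epsilon\eta,\psi+\epsilon\eta)$, with $\epsilon>0$
small, we keep $A,U,B$ and arrange that $\phi<0<\psi$ on $U$. The convex cones
$\{(x,s):x\in C_F,\ s\le\phi(x)\}$ and $\{(x,s):x\in V,\ s>\psi(x)\}$ are disjoint, and the second is open. A
separating hyperplane is the graph of a linear function $\mu$ with $\phi\le\mu\le\psi$ on $C_F$. Note that $\mu$
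vanishes on $F$.

If $\mu\ge0$ at some vertex of $U$, replace $\phi$ by $(1-t)\phi+t\mu$, where $t\in(0,1]$ is the least value for
which this function vanishes at a vertex of $U$. Otherwise replace $\psi$ by $(1-t)\psi+t\mu$ in the same manner.
We still have a pair with the same sets $A,U,B$, and there is now a vertex $v\in U$ with
\[ \phi(v)=0<\psi(v)\quad\text{(first case)}\qquad\text{or}\qquad\phi(v)<0=\psi(v)\quad\text{(second case)}. \]
We construct two new pairs.

The functions $\phi-\phi(v)a_v$ and $\psi-\psi(v)a_v$ form a pair at $F\cup\{v\}$. They are concave and convex,
respectively, because $\phi(v)\le0\le\psi(v)$, and they satisfy (a). At $x\in C_{F\cup\{v\}}$ they take the values
of $\phi$ and $\psi$ at the point $x-a_v(x)v\in C_F$, which gives (b). Finally, $a_v$ vanishes on $\Omega\cap C_v$
and on $\lk(F\cup\{v\})$. This gives (c), and shows that the three new sets are the intersections of $A,U,B$ with
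$\lk(F\cup\{v\})$. By induction, the family $\cR'$ of this pair has an $(n-|F|-1)$-shelling. Observe that the
members of $\cR$ containing $v$ are the sets $G\cup\{v\}$ with $G\in\cR'$.

For small $\epsilon>0$, the functions $(\phi+\epsilon a_v,\psi)$ in the first case, and
$(\phi,\psi-\epsilon a_v)$ in the second, form a pair at $F$. Condition (c) holds by the first remark. Condition
(b) is clear where $a_v\le0$. Where $a_v(x)>0$ it follows from
\[ \psi(x)-\phi(x)\ge a_v(x)\,\big(\psi(v)-\phi(v)\big), \]
which is (b) at the point $x-a_v(x)v$. Since $a_v\le0$ on all vertices other than $v$, the only change in the three
sets is that $v$ moves to $A$ in the first case and to $B$ in the second. By induction, the family $\cR''$ of this
pair has an $(n-|F|)$-shelling.

In the second case $\cR''$ consists of the members of $\cR$ which do not contain $v$. So $\cR''$, followed by
$\cR'*\{\{v\}\}$, is a monotone partition of $\cR$, and Lemma \ref{glue} applies.

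In the first case $\cR\setminus\cR''$ consists of the members of $\cR$ all of whose vertices are compatible with
$v$. We show that
\begin{equation}
\label{cone}
\cR\setminus\cR''=\cR'*\{\emptyset,\{v\}\}.
\end{equation}
The only point to check is that $\cR'\subseteq\cR$. Let $G\in\cR'$, and suppose that some $w\in A$ is compatible
with all of $G$. The point $x=w+tv$ lies in $C_{F\cup G}$, and for large $t$ also in $C_v$. By concavity,
$\phi(x)\ge\phi(w)+t\phi(v)>0$. By Lemma \ref{decomp} we have $\gamma(x)\in\Omega\cap C_F$, so
$\phi(\gamma(x))\le0$ by (b) and (c). Therefore $\phi(u)>0$ for some $u\in\sigma(x)$. This vertex is compatible
with all of $F\cup G\cup\{v\}$ and belongs to $A$, which contradicts $G\in\cR'$. This proves (\ref{cone}). The
family (\ref{cone}), followed by $\cR''$, is a monotone partition of $\cR$, and Lemma \ref{glue} completes the
induction.
\end{proof}

Let $\Gamma(H)$ be the family of sets of exceptional modules whose direct sum is rigid and sincere. We view its
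members as faces of $\Delta$ of color $0$. A sincere face cannot be extended by any $P_i[1]$, so every face of
$\Delta$ which contains a member of $\Gamma(H)$ is itself a member.

\begin{proposition}
\label{sincere}
The family $\Gamma(H)$ has an $n$-shelling. This shelling has one spanning block if $H$ has finite representation
type, and none otherwise.
\end{proposition}

\begin{proof}
For $n=0$ we have $\Gamma(H)=\{\emptyset\}$, so let $n\ge1$. By Lemma \ref{field} we may assume that $k$ is finite.
Let $\rho(x)$ be the Euclidean distance from $x$ to $K$. This function is convex and positively homogeneous, and it
is differentiable outside $K$. For $x\ge0$ put
\[ b(x)=\big(\sqrt{x_1}+\cdots+\sqrt{x_n}\big)^2. \]
By the Cauchy-Schwarz inequality $b(x+y)\ge b(x)+b(y)$, strictly so unless $x$ and $y$ are proportional. For
$G\in\Gamma(H)$ let
\[ t(G)=\min\{\rho(x)/b(x):0\ne x\in\cone(G)\}. \]
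This number is positive by Proposition \ref{hole} (ii).

With $t=t(G)$, the convex function $f_t=\rho-tb$ is nonnegative on $\cone(G)$. Its zeros there form a single ray,
since $f_t$ would be negative at the sum of two nonproportional zeros. Let $x_G$ span this ray. All coordinates of
$x_G$ are positive. Otherwise, adding $\epsilon\sum_{v\in G}v$ to $x_G$ would increase $\rho$ by $O(\epsilon)$ and
$b$ by at least a positive multiple of $\sqrt\epsilon$, making $f_t$ negative. Hence the face
$\sigma(x_G)\subseteq G$ belongs to $\Gamma(H)$.

Partition $\Gamma(H)$ according to the face $F=\sigma(x_G)$. All members $G$ of the block $\Gamma_F$ contain $F$,
and they have $t(G)=t(F)$ and the same ray as $F$. Order the blocks by decreasing $t(F)$, breaking ties
arbitrarily. For $\epsilon>0$, only finitely many vertices of color $0$ satisfy $\rho(v)/b(v)\ge\epsilon$, by
(\ref{limit}) and Proposition \ref{hole} (i). So only finitely many faces have $t(G)\ge\epsilon$, and the blocks
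are well-ordered. If $G'\subseteq G$ are in $\Gamma(H)$, then $t(G')\ge t(G)$, and equality forces the same ray and
hence the same block. Thus the partition is monotone.

Fix a block $\Gamma_F$, let $t=t(F)$ and let $\lambda$ be the differential of $f_t$ at $x_F$. By convexity and
homogeneity, $\lambda\le f_t$ on the nonnegative orthant. Hence $\lambda<0$ on $K\setminus\{0\}$, and in particular
on $\Omega\setminus\{0\}$. Also $\lambda$ vanishes on $F$, because $x_F$ minimizes $f_t$ on $\cone(F)$ and lies in
its relative interior. A face $G\supseteq F$ belongs to $\Gamma_F$ if and only if $f_t\ge0$ on $\cone(G)$, that is,
if and only if $\lambda\ge0$ on $G$. Therefore $\Gamma_F=\{F\}*\Lambda_F$, where $\Lambda_F$ is the complex of
Proposition \ref{half}. By Lemma \ref{glue} we obtain an $n$-shelling of $\Gamma(H)$.

It remains to count spanning blocks. Suppose that $H$ has infinite type. Then $K\ne\{0\}$, so each $\lambda$ is
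nonzero. Since the cones of $\Delta$ form a simplicial fan, $\Lambda_F$ embeds in the sphere of dimension
$n-|F|-1$ in the quotient of $V$ by the span of $F$. Its image lies in the closed hemisphere $\lambda\ge0$. So
$\Lambda_F$ has no reduced homology in that dimension, and its shelling has no spanning block.

Suppose that $H$ has finite type. Then $\Omega=\{0\}$, so every $x\ge0$ lies in $\cone(\sigma(x))$. The face
$\sigma(x)$ contains no $P_i[1]$, because $\langle x,I_i\rangle\ge0$. Thus the faces of color $0$ triangulate the
nonnegative orthant, and $\Gamma(H)$ is the set of interior faces. It follows that
$\sum_{G\in\Gamma(H)}(-1)^{n-|G|}=1$. A spanning block contributes $1$ to this sum, and any other block
contributes $0$.
\end{proof}

To pass to arbitrary $m$ we need to recognize sincerity inside a perpendicular category.

\begin{lemma}
\label{serre}
Let $\cV$ be an exceptional subcategory and let $M$ be a rigid module in $\cZ={}^\perp\cV$. Then $M$ is sincere as
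an object of $\cZ$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] every $S_i$ is a composition factor of $M$ or of a module in $\cV$;
\item[(b)] $\cV$ is a Serre subcategory of $M^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be sincere in $\cZ$. An exact functor on $\cZ$ which vanishes on $M$ then vanishes on all of $\cZ$. If
$S_i$ does not occur in $\cV$, then $P_i\in\cZ$. So $\Hom(P_i,-)$ is nonzero on $\cZ$, and hence on $M$. This proves
(a). Let $L\in M^\perp$ be a submodule of a module in $\cV$. Then $\Hom(-,L)$ vanishes on $\cZ$, so $\Ext(-,L)$ is
exact on $\cZ$. As it vanishes on $M$, we get $L\in\cZ^\perp=\cV$. This proves (b).

Conversely, assume (a) and (b), and suppose that $M$ is not sincere in $\cZ$. Then $\Hom(Q,M)=0$ for some
indecomposable projective object $Q$ of $\cZ$. By (a), $Q$ is not a projective $H$-module. Put $L=\tau Q$. For
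$Z\in\cZ$ we have $\Hom(Z,L)\cong D\Ext(Q,Z)=0$, and also $\Ext(M,L)\cong D\Hom(Q,M)=0$. Hence $L\in M^\perp$.

We embed $L$ in a module of $\cV$. Let $G$ be a projective generator of $\cZ$, so that $G^\perp=\cV$. Take a
universal extension
\[ 0\to L\to X\to G^r\to0, \]
which satisfies $\Ext(G,X)=0$. Let $X_1$ be the sum of the images of all maps $G\to X$, and choose a surjection
$G^s\to X_1$. The kernel of the composite $G^s\to G^r$ belongs to $\cZ$ and maps onto $X_1\cap L$. So
$X_1\cap L=0$. By right exactness, $\Ext(G,X_1)=0=\Ext(G,X/X_1)$. Consequently every map $G\to X/X_1$ lifts to $X$,
and is therefore zero. Thus $L$ embeds in $X/X_1\in\cV$. Now (b) gives $L\in\cV$, which contradicts
$\Ext(Q,\tau Q)\ne0$.
\end{proof}

For an exceptional subcategory $\cV$, let $\Delta^m[\cV]$ be the family of faces $F$ of $\Delta^m_H$ such that
$\cV$ is a Serre subcategory of $F^\perp$.

\begin{proposition}
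\label{colors}
For every $m\ge0$ the family $\Delta^m[\cV]$ has an $(n-\rk\cV)$-shelling. Its spanning blocks are in bijection
with the chains $\cV=\cY_0\subseteq\cdots\subseteq\cY_m=\md H$ of exceptional subcategories such that each
$\cY_j\cap{}^\perp\cY_{j-1}$ has finite representation type.
\end{proposition}

\begin{proof}
We use induction on $m$. The faces $F$ of $\Delta^0_H$ are the subsets of $\{P_1[0],\ldots,P_n[0]\}$, and $F^\perp$
is the Serre subcategory generated by the $S_i$ with $P_i[0]\notin F$. So $\Delta^0[\cV]$ is empty unless $\cV$ is
a Serre subcategory of $\md H$. In that case it is the interval $[\emptyset,\{P_i[0]:S_i\notin\cV\}]$, which is
spanning exactly when $\cV=\md H$.

Let $m\ge1$. Write a face of $\Delta^m_H$ as $F=F_0\cup F'$, where $F_0$ is its part of color $0$. Lowering colors
by one, we regard $F'$ as a face of $\Delta^{m-1}_H$. Given $F'$, the set $F_0$ may be any set of exceptional
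objects of $\cW_F=F'^\perp$ whose direct sum is rigid. For $F\in\Delta^m[\cV]$ let $\cY(F)$ be the smallest Serre
subcategory of $\cW_F$ which contains $F_0$ and $\cV$. We partition $\Delta^m[\cV]$ according to $\cY(F)$.

Fix an exceptional subcategory $\cY\supseteq\cV$, and put $\cZ=\cY\cap{}^\perp\cV$. A face $F$ lies in the block of
$\cY$ if and only if
\begin{itemize}
\item $\cY$ is a Serre subcategory of $\cW_F$, and $F_0\subseteq\cZ$;
\item every simple object of $\cY$ is a composition factor, in $\cY$, of a member of $F_0$ or of $\cV$;
\item $\cV$ is a Serre subcategory of $F_0^\perp\cap\cY$.
\end{itemize}
In the last condition we have replaced $F^\perp=F_0^\perp\cap\cW_F$ by $F_0^\perp\cap\cY$. This is permitted because
$\cY$ is closed under subobjects in $\cW_F$. By Lemma \ref{serre}, applied inside $\cY$, the last two conditions say
that $F_0$ is sincere in $\cZ$. So the block of $\cY$ is
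\[ \Gamma(\cZ)*\Delta^{m-1}[\cY], \]
where $\Gamma(\cZ)$ is the family of Proposition \ref{sincere} for an algebra with module category $\cZ$. We have
$\rk\cZ+(n-\rk\cY)=n-\rk\cV$. By that proposition, the induction hypothesis and Lemma \ref{glue} (ii), the block has
an $(n-\rk\cV)$-shelling. Its spanning blocks correspond to the chains in the statement with $\cY_1=\cY$.

It remains to order the blocks monotonically. Let $\ell(\cY)$ be the sum of the $k$-dimensions of the simple
objects of $\cY$. Order the blocks by increasing $\ell(\cY)$, then by decreasing rank, and then by any well-order.
Let $G\subseteq F$ be in $\Delta^m[\cV]$, so that $\cY(F)\subseteq\cW_F\subseteq\cW_G$. Let $X$ be the direct sum of
the simple objects of $\cY(F)$. Since $G_0$ and $\cV$ lie in $\cY(F)$, every simple object of $\cY(G)$ is a
composition factor of $X$ in $\cW_G$. Hence $\ell(\cY(G))\le\dim_kX=\ell(\cY(F))$. If equality holds, then the
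composition factors of $X$ in $\cW_G$ are exactly the simple objects of $\cY(G)$, each occurring once. In that case
$\rk\cY(G)\ge\rk\cY(F)$, with equality only if the two categories have the same simple objects and therefore
coincide. The partition is thus monotone, and Lemma \ref{glue} (i) completes the proof.
\end{proof}

\noindent
{\em Proof of Theorem \ref{main} and Corollaries \ref{wedge} and \ref{contractible}.}
For $\cV=0$ we have $\Delta^m[\cV]=\Delta^m_H$, so Proposition \ref{colors} gives the theorem. Corollary \ref{wedge}
follows from the description of the spanning blocks and the properties of shellable complexes recalled in Section
\ref{pre}. If $m=1$ and $H$ has infinite type, then there is no spanning block, and so the complex is
contractible. \qed

\begin{example}
\label{examples}
{\rm (i) For the Kronecker quiver, $\Delta^1_H$ is a path which is infinite in both directions. The deletion of any
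vertex disconnects it. So the second assertion of Theorem \ref{old} does not extend to infinite type.

(ii) If $m\ge n$, then a chain of Serre subcategories whose ranks increase by at most one at each step satisfies
the condition of Corollary \ref{wedge}. Thus $\Delta^m_H$ is never contractible for $m\ge n$. This bound is sharp.
Take an acyclic quiver with at least two arrows between every two vertices. Its Weyl group is a free product of
groups of order two, so no two distinct reflections generate a finite group. Therefore every exceptional
subcategory of finite type has rank at most one, and $\Delta^m_H$ is contractible for all $m<n$.}
\end{example}

\end{document}
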